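# Ultimate sensitivity of neutrino beams to leptonic CP violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact limits are derived on the sensitivity of three-family oscillation experiments to the CP phase δ. They hold for every baseline, energy spectrum, mass ordering and matter profile. A single exposure $I_*$, which depends neither on the baseline nor on $\theta_{13}$, controls all $\nu_\mu\leftrightarrow\nu_e$ searches. The Fisher information never exceeds $I_*$, its average over δ never exceeds $I_*/2$, and a companion inequality limits the discovery reach. Explicit idealized beams are proved to reach 97%, 91% and, for small phases, 93% of these three limits. The argument extends to quantum detectors and entangled beams. At the first oscillation maximum it tightens the recent quantum Cramér–Rao bounds by a factor of 30 or more in information. The exposure is given in closed form for SuperBeams, BetaBeams and Neutrino Factories.

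## 1 Neutrino oscillations and the CP phase

All three leptonic mixing angles have been measured [1], and the phase δ is now a principal goal of the accelerator programme. Guglielmi, Mezzetto, Migliozzi and Terranova [2] compared the facilities proposed for this search. Their best option before a Neutrino Factory was a SuperBeam combined with a BetaBeam at 130 km, with a 3σ discovery reach of $\delta\ge18^\circ$. Such a comparison ranks a finite list of projects. Here the statistical optimum over *all* baselines, spectra and matter profiles is determined, to within 5% in the error on δ.

Write $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Let $\Pi_j$ project on the basis vector $e_j$, and put $\Gamma_j=e^{i\delta\Pi_j}$. The standard mixing matrix is $U=R_{23}\Gamma_3R_{13}\Gamma_3^\dagger R_{12}$, with real rotations $R_{ij}$. A neutrino of energy $E$ evolves over $0\le x\le L$ with

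$$H(x)=\frac1{2E}\,U\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger+V(x)\,\Pi_1 . \tag{1}$$

The matter potential $V$ is any real integrable function. For antineutrinos δ and $V$ change sign. Define

$$\Delta_{21}=\frac{\Delta m^2_{21}L}{4E},\qquad \Delta=\frac{\Delta m^2_{ee}L}{4E},\qquad \kappa=\Delta_{21}\sin2\theta_{12},\qquad A=\int_0^L|V|\,dx, \tag{2}$$

where $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$.

The limits of Sections 3 and 4 hold for all values of the parameters. Numerical illustrations use $s_{12}^2=0.31$, $s_{13}^2=0.022$, $s_{23}^2=0.5$, $\Delta m^2_{21}=7.5\cdot10^{-5}$ eV² and $|\Delta m^2_{ee}|=2.5\cdot10^{-3}$ eV². With these values $\kappa^2=1.9\cdot10^{-3}$ at the first maximum, $|\Delta|=\pi/2$.

## 2 Present estimates of the sensitivity to δ

Facilities are usually compared by simulation [2–4], and several regularities have been explained with approximate probabilities.

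- Marciano [5] found that, in vacuum and at leading order in $\Delta m^2_{21}$, the statistical significance of the CP asymmetry is about the same at successive maxima. He also found it insensitive to $\theta_{13}$.
- Bueno et al. [6] found a similar independence of the baseline for a Neutrino Factory of fixed power.
- Coloma et al. [7] studied the error on δ as a function of its true value. They noted that, in their approximation, it is flat at $\Delta=\pi/4$ and $3\pi/4$, while the first maximum gives both the best and the worst errors.

These results do not bound what another configuration could achieve.

Rigorous bounds have recently been obtained from the quantum Fisher information $F_Q$ of the propagated state [8–11]. Refs. [8, 9] find that flavor measurements near the first maximum extract only a small fraction of $F_Q$. Huang et al. [10] give analytic vacuum expressions, and stress that $F_Q$ changes under a parameter-dependent change of basis.

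However, $F_Q$ in the standard convention stays finite as $\Delta m^2_{21}\to0$, where δ is unobservable [12]. It therefore cannot be the attainable limit. The bounds below vanish in that case and are nearly attained. To our knowledge the limits (9), (10) and (12) for arbitrary matter, and the optimality guarantees of Section 5, are new.

## 3 The sub-leading oscillations in arbitrary matter

The starting point is a known factorization [13]. Since $R_{23}\Gamma_3$ commutes with the matter term, the evolution matrix is

$$S=R_{23}\Gamma_3\,S'\,\Gamma_3^\dagger R_{23}^T . \tag{3}$$

Here $S'$ is generated by the real symmetric matrix $H'$, obtained from eq. (1) by setting $\theta_{23}=\delta=0$. With $X=S'_{12}$ and $Y=S'_{13}$,

$$P(\nu_\mu\to\nu_e)=|c_{23}Xe^{i\delta}+s_{23}Y|^2=a^2+b^2+2ab\cos(\varphi+\delta), \tag{4}$$

where $a=c_{23}|X|$, $b=s_{23}|Y|$ and $\varphi=\arg(XY^*)$ do not depend on δ. For $\nu_e\to\nu_\mu$ one uses $S'_{21}$, $S'_{31}$ and $-\delta$.

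Matter can enhance $Y$ resonantly, but no profile can raise $|X|$ above κ:

$$|S'_{12}|^2+|S'_{32}|^2=|S'_{21}|^2+|S'_{23}|^2=1-|S'_{22}|^2\le\kappa^2 . \tag{5}$$

To prove this, let $i\,d\psi/dx=H'\psi$ and let Π be a fixed orthogonal projector. The vector $\Pi\psi$ evolves with the Hermitian matrix $\Pi H'\Pi$ and the source $\Pi H'(1-\Pi)\psi$. Hence

$$\|\Pi\psi(x)\|\le\|\Pi\psi(0)\|+\int_0^x\|\Pi H'(1-\Pi)\psi\|\,dx' . \tag{6}$$

Direct multiplication gives $(1-\Pi_2)H'e_2=(\kappa/L)\,u$ with $u=(c_{13},0,-s_{13})^T$, whatever $V$ and $\Delta m^2_{31}$ are. Taking $\Pi=1-\Pi_2$ and $\psi(0)=e_2$ in eq. (6) proves the inequality in (5). The equalities are unitarity.

The Fisher information per unoscillated event is $F=(\partial_\delta P)^2/P$, set to zero where $P=0$. With $\vartheta=\varphi+\delta$,

$$F=4a^2\,\frac{b^2\sin^2\vartheta}{b^2\sin^2\vartheta+(a+b\cos\vartheta)^2}. \tag{7}$$

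Three exact relations follow:

$$F\le4a^2,\qquad \int_0^{2\pi}\frac{d\delta}{2\pi}\,F=2\min(a^2,b^2),\qquad \left|\sqrt{P(\delta)}-\sqrt{P(\delta')}\right|\le2a\left|\sin\frac{\delta-\delta'}2\right| . \tag{8}$$

The first is read off eq. (7), and the third is the triangle inequality in eq. (4). For the second, note that $F$ is symmetric in $a$ and $b$, and take $\rho=a/b<1$. Then

$$F=\frac{4a^2\sin^2\vartheta}{1+\rho^2+2\rho\cos\vartheta}=4a^2\sin\vartheta\sum_{n\ge1}(-\rho)^{n-1}\sin n\vartheta ,$$

and only $n=1$ survives the average. For $a=b$ one has $F=2a^2(1-\cos\vartheta)$ almost everywhere, with the same average.

## 4 Limits for massive neutrino detectors

Consider a programme of $\nu_\mu\leftrightarrow\nu_e$ searches with any number of beams, polarities and detectors, and with a running plan fixed in advance. Its data are independent Poisson counts with means

$$n_i(\delta)=B_i+\int dN_i\;P(\delta).$$

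The integral runs over channels, true energies and paths. The weight $dN_i\ge0$ is the number of events that bin $i$ would record for $P=1$, including flux, cross-section, efficiency and resolution. The backgrounds $B_i\ge0$ do not depend on δ. With $dN=\sum_i dN_i$, define the exposure

$$I_*=4c_{23}^2\int dN\,\kappa^2 .$$

Since $dN\propto L^{-2}$ and $\kappa\propto L$, moving a detector along the beam leaves $I_*$ unchanged.

The other oscillation parameters are treated as known. Leaving them free, or adding systematic errors, can only reduce the sensitivity, so the limits remain valid.

### 4.1 Precision on δ

The Fisher information $I(\delta)=\sum_i(\partial_\delta n_i)^2/n_i$ of every such programme obeys

$$I(\delta)\le I_*\quad\text{for all }\delta, \tag{9}$$

$$\bar I\equiv\int_0^{2\pi}\frac{d\delta}{2\pi}\,I(\delta)\le\frac{I_*}2 . \tag{10}$$

Indeed, the Cauchy–Schwarz inequality gives $(\partial_\delta n_i)^2\le(n_i-B_i)\int dN_i\,F$. Thus $I\le\int dN\,F$. Both statements now follow from eq. (8), because $a\le c_{23}\kappa$.

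Eq. (9) gives $\sigma_\delta\ge1/\sqrt{I_*}$ for an unbiased estimator. Eq. (10) shows that every fixed programme has a value of δ at which $\sigma_\delta\ge\sqrt{2/I_*}$. Wide-band beams, higher maxima and matter resonances cannot evade either limit.

A version that needs neither unbiasedness nor large statistics follows from the argument of van Trees [14], applied on the circle. Take δ uniform and any estimator $\hat\delta$, and let $C=\langle\cos(\hat\delta-\delta)\rangle$. If $\mathcal L$ is the likelihood, integration by parts gives $C=\langle\sin(\hat\delta-\delta)\,\partial_\delta\ln\mathcal L\rangle$. Cauchy–Schwarz then gives $C^2\le(1-C^2)\bar I$, so that

$$C^{-2}-1\ge2/I_* . \tag{11}$$

For small errors the left side is the mean squared error.

### 4.2 Discovery of CP violation

Two phases, with expected counts $n_i$ and $n_i'$, are separated by $\chi^2_H=4\sum_i(\sqrt{n_i}-\sqrt{n_i'})^2$. The triangle inequality in $L^2$ gives $(\sqrt{n_i}-\sqrt{n_i'})^2\le\int dN_i(\sqrt P-\sqrt{P'})^2$. By eq. (8),

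$$\chi^2_H(\delta,\delta')\le4I_*\sin^2\frac{\delta-\delta'}2 . \tag{12}$$

The discovery limit is obtained by taking for $\delta'$ the nearer of 0 and π.

This quantity constrains every statistical test. The overlap $\sum\sqrt{\mathcal L\mathcal L'}$ of the two Poisson distributions equals $e^{-\chi_H^2/8}$. Suppose that both error probabilities of a test are at most $p\le1/2$. Cauchy–Schwarz on its two decision regions bounds the overlap by $2\sqrt{p(1-p)}$. Such a test therefore requires $\chi^2_H\ge-4\ln[4p(1-p)]$.

It also controls the usual $\Delta\chi^2=2\sum_i n_i'h(t_i)$, where $t_i=\sqrt{n_i/n_i'}$ and $h(t)=1-t^2+2t^2\ln t$. Since $h''''<0$, Taylor's theorem gives $h\le2(t-1)^2+\frac23(t-1)^3$. Hence

$$\Delta\chi^2\le\tfrac13\left(2+\max_i t_i\right)\chi^2_H .$$

The two statistics agree for small relative changes of the rates.

As an example, $\chi_H^2\ge9$ at the $18^\circ$ quoted in [2] requires $I_*\ge91$. This corresponds to $2.4\cdot10^4$ unoscillated events at the first maximum, after efficiencies.

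### 4.3 Other oscillation channels

The $\nu_e$ survival probability does not depend on δ. For $\nu_e\leftrightarrow\nu_\tau$ all the above holds with $c_{23}^2$ replaced by $s_{23}^2$ in $I_*$.

For the channels within the μ–τ sector, let $w=(s_{13},0,c_{13})^T$ and $\Pi=1-ww^T$. Then $\|\Pi H'w\|=|V|s_{13}c_{13}$. For $\psi(0)=e_3$, eq. (6) gives

$$|u^T\psi|\le\|\Pi\psi\|\le\eta\equiv s_{13}(1+A).$$

A second use of eq. (6), with the projector $\Pi_2$, gives $|S'_{23}|\le\eta\kappa$. The same bound holds for $S'_{32}$, because $S'^T$ is the evolution through the reversed profile.

By eq. (3), the δ-dependent part of each μ–τ amplitude is $\lambda e^{-i\delta}S'_{23}+\lambda'e^{i\delta}S'_{32}$ with $|\lambda|+|\lambda'|\le1$. These channels therefore add at most $4\int dN\,\eta^2\kappa^2$ to $I_*$ in eqs. (9) and (12), and the same amount to the right side of eq. (10). At short baselines and equal $dN$, this is about 4% of $I_*$.

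### 4.4 Quantum detectors and entangled beams

Now allow any apparatus whose initial state, operations and measurements commute with the total electron lepton number. Standard Model production and detection conserve this number, up to negligible neutrino-mass effects. Any further stretch of oscillation is counted in $L$.

Since $\Gamma_3=e^{i\delta}\Gamma_1^\dagger\Gamma_2^\dagger$, eq. (3) becomes

$$S=\Gamma_1^\dagger\tilde S\,\Gamma_1,\qquad \tilde S=R_{23}\Gamma_2^\dagger S'\Gamma_2R_{23}^T .$$

Conjugation by $\Gamma_1$ equals conjugation by an electron-number rotation of the whole system. It cancels from every probability, so $\tilde S$ may replace $S$. The same situation is familiar from interferometry without an external phase reference [15].

Up to unitary factors, $\partial_\delta\tilde S$ is $\Pi_2S'(1-\Pi_2)-(1-\Pi_2)S'\Pi_2$. The two terms have orthogonal domains and orthogonal ranges. Eq. (5) and Section 4.3 then give

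$$\|\partial_\delta\tilde S\|\le\kappa,\qquad \|\partial_\delta\tilde S\,\nu_\mu\|^2\le(c_{23}^2+s_{23}^2\eta^2)\,\kappa^2 .$$

The information in any measurement of a pure state Ψ is at most $4\|\partial_\delta\Psi\|^2$ [16]. The information per neutrino therefore satisfies

$$F\le4\kappa^2\ \ \text{(any beam)},\qquad F\le4(c_{23}^2+s_{23}^2\eta^2)\,\kappa^2\ \ (\nu_\mu\text{ beam}). \tag{13}$$

These limits can be compared with the $F_Q$ of [8, 10], at the first maximum in vacuum.

- For a $\nu_e$ beam, eq. (3) gives $F_Q=4|S'_{31}|^2(1-|S'_{31}|^2)=0.31$. Eq. (13) gives $7.6\cdot10^{-3}$, which is 41 times smaller.
- For a $\nu_\mu$ beam, the triangle inequality gives $F_Q\ge4\big(\sqrt{P(1-P)}-\|\partial_\delta\tilde S\nu_\mu\|\big)^2$, with $P$ from eq. (4). This exceeds 0.12 at $\delta=0,\pi$. Eq. (13) gives $3.9\cdot10^{-3}$, more than 30 times smaller.

Most of $F_Q$ at this point thus refers to the phase convention of the electron field.

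Entanglement among the neutrinos does not help. Model detection by letting neutrino $k$ be captured with probability $\epsilon_k\ll1$, independently of its flavor and of the other neutrinos. Otherwise it escapes. For any entangled or adaptive strategy,

$$I\le4\sum_k\frac{\epsilon_k}{1-\epsilon_k}\,\kappa_k^2 . \tag{14}$$

The proof uses the purification method of [17]. At the true value $\delta_0$, put $G=i\tilde S^\dagger\partial_\delta\tilde S$ and $t=\epsilon/(1-\epsilon)$. An escaped neutrino may be rotated freely, so one passage is represented by the isometry

$$Kv=\sqrt\epsilon\;\tilde Sv\otimes|0\rangle+\sqrt{1-\epsilon}\;|0\rangle\otimes e^{it(\delta-\delta_0)G}v ,$$

where $|0\rangle$ is the empty state. At $\delta_0$ one finds $K^\dagger\partial_\delta K=0$ and $\partial_\delta K^\dagger\partial_\delta K=tG^2$.

The derivative of the final purified state has one term for each neutrino. The first identity, applied to the later neutrino of each pair, makes these terms orthogonal. The second bounds their squared norms by $t_k\kappa_k^2$. This proves eq. (14).

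## 5 Facilities that approach the limits

The limits are now shown to be nearly exact. The beams considered are monochromatic and free of background, and they travel in vacuum except in Section 5.4. The proofs cover both orderings and the whole range

$$0.27\le s_{12}^2\le0.35,\quad 0.020\le s_{13}^2\le0.024,\quad 0.43\le s_{23}^2\le0.60,\quad 0.027\le\frac{\Delta m^2_{21}}{|\Delta m^2_{ee}|}\le0.033,$$

which contains the best fits of [1].

In vacuum the amplitudes are exactly

$$X=-ic_{13}\sin2\theta_{12}\sin\Delta_{21}\,e^{-i\Delta_{21}},\qquad Y=-i\sin2\theta_{13}\,e^{-i\Delta-2is_{12}^2\Delta_{21}}(\sin\Delta+\xi), \tag{15}$$

where

$$\xi=\tfrac i2e^{i\Delta}\left(1-c_{12}^2e^{2is_{12}^2\Delta_{21}}-s_{12}^2e^{-2ic_{12}^2\Delta_{21}}\right).$$

The terms linear in $\Delta_{21}$ cancel. From $|e^{iy}-1-iy|\le y^2/2$ one gets $|\xi|\le\kappa^2/4\le2.5\cdot10^{-4}\Delta^2$.

A run is described by $q=|X|^2/\kappa^2$, $\rho=a/b$ and φ. For $|\Delta|\le\pi$, eq. (15) gives

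$$q\ge c_{13}^2\left(1-\tfrac13\Delta_{21}^2\right)\ge0.972,\qquad \rho=\frac{\sqrt q\,\rho_0|\Delta|}{|\sin\Delta+\xi|}. \tag{16}$$

Here $\rho_0=\cot\theta_{23}\,(\sin2\theta_{12}/\sin2\theta_{13})\,\Delta m^2_{21}/|\Delta m^2_{ee}|$ lies between 0.06 and 0.13.

The conjugate channel, $\bar\nu_\mu\to\bar\nu_e$ or $\nu_e\to\nu_\mu$, is obtained by $\delta\to-\delta$. For the inverted ordering, replace $(\varphi,\delta)$ by $(\pi-\varphi,\pi-\delta)$, which leaves $\cos(\varphi\pm\delta)$ unchanged. In both orderings, wherever $|\xi|<|\sin\Delta|$,

$$\big|\varphi-|\Delta|\big|\le\Delta_{21}\cos2\theta_{12}+\arcsin\frac{|\xi|}{|\sin\Delta|}. \tag{17}$$

For $|\Delta|\le2.4$ the right side is below $0.017|\Delta|$. In the same range $\rho\le0.13|\Delta|/(|\sin\Delta|-2.5\cdot10^{-4}\Delta^2)$, and this bound increases with $|\Delta|$. By continuity the three settings of Table 1 exist.

**Table 1.** Reference settings.

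| Setting | φ | $\vert\Delta\vert$ at most | ρ at most |
|---|---|---|---|
| 1 | π/4 | 0.8 | 0.146 |
| 2 | π/2 | 1.6 | 0.209 |
| 3 | 3π/4 | 2.4 | 0.463 |

### 5.1 Best precision at a given phase

For every δ there is a single run with

$$I(\delta)=qI_*\ge0.97\,I_* . \tag{18}$$

By eq. (7) it suffices to find a zero of $g=\rho+\cos(\varphi+\delta)$ with $\rho<1$. Using the conjugate channel if necessary, take $0\le\delta\le\pi$.

If $\delta\le\pi/2$, then $g>0$ as $\Delta\to0$, while $g\le0.463-1/\sqrt2<0$ at setting 3. A zero lies in between.

If $\delta\ge\pi/2$, then $g<0$ at setting 1. By eq. (16), ρ exceeds 1 at $|\Delta|=\pi$, so it first reaches 1 at some $|\Delta|\in(2.4,\pi)$. There $|\sin\Delta+\xi|\ge0.14$ and $|\xi|\le0.0025$, and eq. (17) puts φ within 0.07 of $|\Delta|$. Thus $\pi<\varphi+\delta<3\pi$ and $g>0$. A zero with $\rho<1$ again lies in between.

For a $\nu_\mu$ or $\bar\nu_\mu$ beam, this run collects at least $0.972/(1+s_{13}^2\tan^2\theta_{23})>0.93$ of the second limit in eq. (13).

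The first limit in eq. (13), and with it eq. (14), is approached by a $\nu_e$ or $\bar\nu_e$ beam in which both μ and τ flavors are counted. Choose $0<\varphi\le\pi/2$ and the polarity so that the cosine in eq. (4) vanishes; for $\delta=\pm\pi/2$ take $\Delta\to0$. The ratio ρ of the τ channel has $\tan\theta_{23}$ in place of $\cot\theta_{23}$ and is below 0.23. The two channels together give $F\ge4q\kappa^2/(1+0.23^2)>0.92\cdot4\kappa^2$.

At a suitable $L/E$, ordinary flavor counting is therefore close to the best possible quantum measurement.

### 5.2 Best precision for an unknown phase

Let $\rho_1$ and $\rho_3$ be the values of ρ at settings 1 and 3. Give these settings the fractions

$$f_1=\frac{\rho_3}{\rho_1+\rho_3}\simeq\frac34,\qquad f_3=\frac{\rho_1}{\rho_1+\rho_3}\simeq\frac14$$

of $I_*$. Share each fraction equally between a channel and its conjugate. This fixed programme has

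$$I(\delta)\ge\frac{0.972}{1+\rho_1\rho_3}\,\frac{I_*}2\ge0.91\,\frac{I_*}2\qquad\text{for all }\delta. \tag{19}$$

To see this, pair the direct run at setting 1 with the conjugate run at setting 3. Their phases are $\vartheta=\delta+\pi/4$ and $\vartheta-\pi$. Together they contribute at least

$$0.972\,\frac{I_*}2\sin^2\vartheta\left[\frac{f_1}{1+\rho_1^2+2\rho_1\cos\vartheta}+\frac{f_3}{1+\rho_3^2-2\rho_3\cos\vartheta}\right].$$

The weights satisfy $f_1\rho_1=f_3\rho_3$ and $f_1\rho_1^2+f_3\rho_3^2=\rho_1\rho_3$. By convexity of $1/y$, the bracket is at least $1/(1+\rho_1\rho_3)$. The other pair gives the same bound with $\sin^2(\delta-\pi/4)=\cos^2\vartheta$. Adding the two proves eq. (19).

The two values of $L/E$ are those noticed in [7]. The unequal weights cancel the variation of order ρ that the leading approximation omits. By eq. (10), no fixed programme has a worst-case error $I^{-1/2}$ smaller by more than 5%.

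### 5.3 Discovery in the presence of degeneracies

Run a channel and its conjugate at setting 2, with $N/2$ unoscillated events each. This is the classic asymmetry measurement [5]. The expected counts are $n_\pm=\frac N2(a^2+b^2\pm2ab\sin\delta)$.

Every CP-conserving hypothesis predicts equal counts, whatever its angles, splittings, ordering and common normalization. Minimizing over that common count gives

$$\chi^2_H\ge2(\sqrt{n_+}-\sqrt{n_-})^2\ge\frac{(n_+-n_-)^2}{n_++n_-}=\frac{q\,I_*\sin^2\delta}{1+\rho^2}\ge0.93\,I_*\sin^2\delta . \tag{20}$$

The same final bound holds for $\Delta\chi^2$, because $(1+y)\ln(1+y)+(1-y)\ln(1-y)\ge y^2$.

Let $\delta_*$ be the distance of δ from $\{0,\pi\}$. The ratio of eq. (20) to the limit (12) is at least $0.93\cos^2(\delta_*/2)$, which exceeds 0.90 for $\delta_*\le18^\circ$. The limit assumed all other parameters known, while eq. (20) leaves them all free. Correlations and the eightfold degeneracy [18] therefore need cost no more than 10% of the exposure for a discovery in this range.

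### 5.4 A SuperBeam and a BetaBeam through matter

For a symmetric profile, $V(x)=V(L-x)$, one has $S'^T=S'$. The channels $\nu_\mu\to\nu_e$ and $\nu_e\to\nu_\mu$ then still differ only by $\delta\to-\delta$. Eq. (20) holds up to its last step, provided an energy with $\varphi=\pi/2$ exists.

Assume $A\le0.08$, which covers 130 km of rock of density 3 g/cm³. Consider the energies with $\big||\Delta|-\pi/2\big|\le0.2$, for which $\Delta_{21}\le0.059$. Marking vacuum quantities by the index 0,

$$S'(L,0)-S_0'(L,0)=-i\int_0^L S'(L,x)\,V(x)\,\Pi_1\,S_0'(x,0)\,dx . \tag{21}$$

Along the path $|Y_0(x)|\le\sin2\theta_{13}$ and $|X_0(x)|\le|X_0(L)|$. Hence ξ changes by at most $A$, and $X=X_0(1+\zeta)$ with $|\zeta|\le A$. Explicitly,

$$\zeta=-i\int_0^L V(x)\,\frac{\sin(\Delta_{21}x/L)}{\sin\Delta_{21}}\;e^{i\Delta_{21}(1-x/L)}S'_{11}(L,x)\,dx .$$

In vacuum the product of the last two factors has an imaginary part of modulus at most $\Delta_{21}+s_{13}^2$. Eq. (21), applied to $[x,L]$, shows that matter changes this product by at most $A$. Therefore

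$$|{\rm Re}\,\zeta|\le A\,(A+\Delta_{21}+s_{13}^2)\le0.0131 .$$

It follows that

$$q\ge0.976\cdot0.9988\cdot(1-0.0131)^2\ge0.949,\qquad \rho\le\frac{0.13\cdot1.771}{0.980-0.081}\le0.257 .$$

Eq. (17) acquires the extra term $\arcsin A$ and gives $\big|\varphi-|\Delta|\big|\le0.027+0.083+0.081<0.2$. So $\varphi=\pi/2$ occurs at one of these energies, and there

$$\chi^2_H,\ \Delta\chi^2\ \ge\ 0.89\,I_*\sin^2\delta . \tag{22}$$

An ideal version of the combination preferred in [2], with balanced exposures, is thus nearly optimal among all $\nu_\mu\leftrightarrow\nu_e$ programmes of the same $I_*$. For small phases its discovery threshold is within about 6% of the limit.

## 6 SuperBeams, BetaBeams and Neutrino Factories

It remains to express $I_*$ through the source. Let a parent of mass $m$ and Lorentz factor γ decay isotropically in its rest frame, where the neutrino has energy $E^*$. In the laboratory, the probability of emission per unit solid angle is $(E/E^*)^2/4\pi$.

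A distant detector with $N_T$ nucleons and efficiency-weighted cross-section $\sigma(E)$ then receives the weight $dN=N_T\,\sigma(E)\,(E/E^*)^2/4\pi L^2$ per decay. The factors $L$ and $E$ cancel against those in $\kappa^2$:

$$I_*=\frac{c_{23}^2N_T\,(\Delta m^2_{21}\sin2\theta_{12})^2}{16\pi}\sum_{\rm decays}\left\langle\frac{\sigma(E)}{E^{*2}}\right\rangle . \tag{23}$$

The average is over the rest-frame spectrum. The boost and the off-axis angle enter only through the cross-section.

Suppose that $\sigma(E)\le\sigma_0E$, and let $W=\sum\gamma m$ be the total energy of the decaying parents. Since $E\le2\gamma E^*$,

$$I_*\le\frac{c_{23}^2\,(\Delta m^2_{21}\sin2\theta_{12})^2}{8\pi}\,N_T\,\sigma_0\,W\,\frac{\langle1/E^*\rangle}{m}. \tag{24}$$

This turns the fixed-power scaling of [6] into a bound and extends it to the other parents. The values are collected in Table 2.

**Table 2.** The limit (24) for 1 kton, $W=10^{13}$ J and $\sigma_0=10^{-38}$ cm²/GeV. Here $y$ is $E^*$ divided by its endpoint $Q$, and muons are unpolarized. The ion entries are estimates, since they neglect the electron mass and Coulomb corrections.

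| Parent | Rest-frame spectrum | $\langle1/E^*\rangle/m$ | Limit on $I_*$ |
|---|---|---|---|
| π (SuperBeam) | line | $2/(m_\pi^2-m_\mu^2)$ | 22 |
| μ, electron flavor | $12y^2(1-y)$ | $4/m_\mu^2$ | 33 |
| μ, muon flavor | $2y^2(3-2y)$ | $10/(3m_\mu^2)$ | 28 |
| ⁶He, $Q=3.5$ MeV | $30y^2(1-y)^2$ | $5/(2Qm)$ | ≈ 12 |
| ¹⁸Ne, $Q=3.4$ MeV | $30y^2(1-y)^2$ | $5/(2Qm)$ | ≈ 4 |

Per unit of energy given to the parents, the limits for the three technologies lie within one order of magnitude.

## 7 Conclusions

The statistical reach of $\nu_\mu\leftrightarrow\nu_e$ experiments for the CP phase is set by the single exposure $I_*$ of eq. (23). Table 3 lists the limits and the fractions proved to be attainable.

**Table 3.** Summary of the results.

| Goal | Limit for any baseline and matter profile | Fraction attained | Configuration |
|---|---|---|---|
| Precision at a given δ | $I\le I_*$ | 0.97 | one run with $\cos(\varphi+\delta)=-\rho$ |
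| Precision for all δ | $\min_\delta I\le\bar I\le I_*/2$ | 0.91 | $\vert\Delta\vert\simeq\pi/4$ and $3\pi/4$, in a ratio near 3:1 |
| Discovery | $\chi_H^2\le4I_*\sin^2(\delta_*/2)$ | $0.93\cos^2(\delta_*/2)$ | conjugate channels at the first maximum |

The limits assume standard three-family oscillations and apply to realistic detectors. The configurations that approach them are idealized. The first two take the other oscillation parameters as known, the third takes the relative normalization of its two runs as known, and only the third has been treated in matter. Where backgrounds or systematic errors dominate, other choices, such as the second maximum, may come closer to the limits.

The large gap reported between flavor measurements and the quantum Fisher information is mostly inaccessible to any apparatus that conserves electron number. Once $L/E$ is well chosen, substantial further gains can come only from a larger exposure and from better control of backgrounds, resolution and systematic errors.
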